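\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title[The Poisson kernel in sub-Riemannian cylinders]{A short proof of the reverse H\"older inequality for the parabolic Poisson kernel in sub-Riemannian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be the heat operator of a H\"ormander system $X$, and let $D_T=\Om\times(0,T)$ be a cylinder with admissible cross-section. A theorem of Garofalo and Munive asserts that, on the lateral boundary, the $L$-parabolic measure and $d\sigma_X\times dt$ are mutually absolutely continuous, and that the density satisfies a reverse H\"older inequality for every $p>1$. We give a short proof, which includes $p=\infty$ and requires no boundary Harnack principle, backward Harnack inequality or theory of weights. The reverse H\"older inequality is proved for boxes centered at least a fixed time below the pole. The original statement has no such restriction, and we show that in that form it is false.
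\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the lateral Poisson kernel of a cylinder $D_T=\Om\times(0,T)$, where $\Om\subset\Rn$, $n\ge3$, is a bounded domain. We fix $C^\infty$ vector fields $X=\{X_1,\dots,X_m\}$ whose Lie algebra has rank $n$ at every point, and we consider the operators
\[
\cL=-\sum_{j=1}^mX_j^\star X_j,\qquad L=\cL-\frac{\pa}{\pa t},\qquad L^*=\cL+\frac{\pa}{\pa t}.
\]
We write $S_T=\pa\Om\times(0,T)$, and we denote by $\omega^{(x,T)}$ the $L$-parabolic measure of the cylinder with pole at $(x,T)$.

For the classical heat equation in a Lipschitz cylinder, Fabes and Salsa \cite{FS} proved that this measure has a density on $S_T$ which satisfies a reverse H\"older inequality. For general $X$ the density can be unbounded even when $\Om$ is smooth, as an example of Jerison \cite{J} shows in the stationary case. An outer ball condition excludes this behavior, see \cite{LU}, \cite{CGN}. Under such a condition Capogna, Garofalo and Nhieu \cite{CGN} proved reverse H\"older inequalities of every order for $\cL$, and Garofalo and Munive \cite{GM} treated $L$. Our purpose is to give a simpler proof of the main result of the latter paper, \cite[Theorem 1.3]{GM}.

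Let $d$ be the Carnot-Carath\'eodory distance of $X$, with balls $B_d(x,r)$. For $(x_0,t_0)\in S_T$ we set
\[
\Delta(x_0,r)=\pa\Om\cap B_d(x_0,r),\qquad
\Delta_r(x_0,t_0)=S_T\cap\big(\Delta(x_0,r)\times(t_0-r^2,t_0+r^2)\big).
\]
If $\Om$ is smooth, with outer unit normal $\nu$ and surface measure $\sigma$, we let
\[
N^X=(\langle\nu,X_1\rangle,\dots,\langle\nu,X_m\rangle),\qquad W=|N^X|,\qquad\Sigma=\{y\in\pa\Om: W(y)=0\}.
\]
The set $\Sigma$ is the characteristic set, and $d\sigma_X=W\,d\sigma$ is the $X$-perimeter measure of \cite{CDG}.

\begin{definition}[\cite{CGN}, \cite{GM}]\label{ADP}
A bounded $C^\infty$ domain $\Om$ is called $ADP_X$ if it has the uniform outer $X$-ball property (Definition \ref{ball}), it is $NTA$ (Definition \ref{NTA}), and for some $A,R_0>0$
\begin{equation}\label{ahlfors}
\sigma_X(\Delta(x_0,r))\le A\,\frac{|B_d(x_0,r)|}{r},\qquad x_0\in\pa\Om,\quad 0<r<R_0.
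\end{equation}
It is called $\sigma$-$ADP_X$ if \eqref{ahlfors} is strengthened to
\begin{equation}\label{balanced}
\Big(\sup_{\Delta(x_0,r)}W\Big)\,\sigma(\Delta(x_0,r))\le A\,\frac{|B_d(x_0,r)|}{r}.
\end{equation}
\end{definition}

The Green function of the cylinder has the form $G(x,t;y,s)=G_{t-s}(x,y)$. For $s<T$ and $y\in\pa\Om\setminus\Sigma$ the \emph{parabolic Poisson kernels} are
\[
P(x,T;y,s)=-\langle X_yG_{T-s}(x,y),N^X(y)\rangle,\qquad K(x,T;y,s)=\frac{P(x,T;y,s)}{W(y)},
\]
and both are set equal to zero for $y\in\Sigma$. These are the kernels of \cite{GM}, with the sign chosen to make them nonnegative.

\begin{thm}\label{main}
Let $\Om$ be an $ADP_X$ domain, $x\in\Om$ and $T>0$.
\begin{itemize}
\item[(i)] On $S_T$ one has $d\omega^{(x,T)}=K(x,T;y,s)\,d\sigma_X(y)\,ds$, and the measures $\omega^{(x,T)}$ and $d\sigma_X\times dt$ are mutually absolutely continuous.
\item[(ii)] There exist $R_1>0$ and, for each $\delta\in(0,T)$, a constant $C_\delta$ such that, if $x_0\in\pa\Om$, $0<t_0\le T-\delta$ and $0<r<R_1$, then $K=K(x,T;\cdot,\cdot)$ and $\Delta_r=\Delta_r(x_0,t_0)$ satisfy, for every $p>1$,
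\begin{equation}\label{RH}
\left(\frac1{|\Delta_r|}\int_{\Delta_r}K^p\,d\sigma_X\,ds\right)^{1/p}\le\sup_{\Delta_r}K\le\frac{C_\delta}{|\Delta_r|}\int_{\Delta_r}K\,d\sigma_X\,ds .
\end{equation}
Here $|\Delta_r|$ is the $d\sigma_X\times dt$ measure of $\Delta_r$.
\end{itemize}
Apart from $\delta$, the constants depend only on $X$, a bounded set containing $\Om$, the $ADP_X$ parameters, $d(x,\pa\Om)$ and $T$.
\end{thm}

The same proof gives the companion result for the surface measure, cf.\ \cite[Theorem 1.6]{GM}.

\begin{thm}\label{mainP}
If $\Om$ is a $\sigma$-$ADP_X$ domain, then Theorem \ref{main} also holds with $P$ and $\sigma$ in place of $K$ and $\sigma_X$.
\end{thm}

Theorem \ref{main} differs from the statement in \cite{GM} in one respect. There the reverse H\"older inequality is asserted with a single constant for all $t_0<T$. That assertion cannot hold, because the parabolic measure decays faster than any power of $T-s$ as $s\to T$.

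\begin{proposition}\label{false}
Let $\Om$ be any $ADP_X$ domain, $x\in\Om$, $p>1$ and $\kappa\ge1$. The ratio between the $L^p$ and $L^1$ averages of $K(x,T;\cdot,\cdot)$ over $\Delta_r(x_0,T-\kappa r^2)$ does not stay bounded, uniformly in $x_0\in\pa\Om$, as $r\to0$.
\end{proposition}

Thus $C_\delta$ must depend on $\delta$. A separation from the time of the pole is also present in the doubling property quoted in \cite[Theorem 6.6]{GM}. If the pole is placed at $(x,T')$ with $T'>T$, then Theorem \ref{main} covers all the boxes of radius $r<R_1$ contained in $S_T$ with one constant. Part (i) needs no restriction. We do not revisit the applications to the $L^p$ Dirichlet problem given in \cite{GM}.

The proof in \cite{GM}, which is the only one we know of, moves the pole to a corkscrew point of each box. For this it relies on the global comparison theorem for nonnegative solutions, and hence on the parabolic boundary theory of \cite{M} and \cite{FGGMN}. It also needs Gaussian boundary estimates for $XG$ with a variable pole, the lower Ahlfors regularity of $\sigma_X$, a differentiation theorem, and a lemma of Coifman and Fefferman. We use none of these. We keep the pole fixed and compare $G_t(x,\cdot)$ with one time-independent function, the Green function $g$ of $\cL$ with pole at $x$. This reduces \eqref{RH} to an inequality for $|Xg|$ on $\pa\Om$, which we prove directly, without the main theorem of \cite{CGN}. The only quantitative results that we quote are interior ones.

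Several ideas are borrowed. The barrier in Lemma \ref{linear} is the one used in \cite{LU}, \cite{CGN} and \cite{GM}. Lemma \ref{growth} and inequality \eqref{dahlberg} are versions, for the single function $g$, of classical estimates in \cite{CFMS}, whose subelliptic form is in \cite{CG}. A weighted supremum over scales, as in Lemma \ref{growth}, appears for instance in \cite{FSY}. The comparison of $G_t$ with $g$ is a form of the intrinsic ultracontractivity of Davies and Simon \cite{DS}, from whom we take the passage from an upper to a lower bound by absorption. That property is known in great generality through the boundary Harnack principle, see \cite{LS}. Lemma \ref{survival} is a reduced form of the box argument of Bass and Burdzy \cite{BB} and Aikawa \cite{A}, see also \cite{ABM}. Our contribution is the reduction to $g$, together with proofs of these steps which take a few lines each.

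The paper is organized as follows. Sections 2 and 3 list the results that we quote. Section 4 contains the estimates of $g$ and $G_t$. In Section 5 we identify the density of the parabolic measure, and in Section 6 we prove the statements above.

\section{Preliminaries}

As in \cite{GM}, we assume that $\cL$ is the Laplacian outside a large compact set. The estimates below hold for points in a fixed bounded neighborhood of $\overline\Om$ and for radii at most $R_0$. We take $R_0$ small enough to serve in all statements and definitions. We use freely the hypoellipticity of $\cL$ and $L$, see \cite{H}, and the maximum principle of \cite{Bo}. Solutions of $\cL u=0$ are called harmonic.

\subsection{Balls and fundamental solutions}
By \cite{NSW}, the volume $|B_d(z,r)|$ is comparable to a polynomial $\Lambda(z,r)$ in $r$, which has nonnegative coefficients and no terms of degree less than $n$. Hence the volume is doubling, and $E(z,r)=\Lambda(z,r)/r^2$ satisfies $E(z,2r)\ge2E(z,r)$. Let $\Gamma$ be the positive symmetric fundamental solution of $-\cL$. By \cite{NSW} and \cite{SC}, for $r=d(z,y)$ one has
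\begin{equation}\label{gamma}
\frac{C^{-1}}{E(z,r)}\le\Gamma(z,y)\le\frac{C}{E(z,r)},\qquad|X_y\Gamma(z,y)|\le\frac{C}{rE(z,r)}.
\end{equation}
Consequently, for some $a>1$ the \emph{$X$-balls} $B(z,r)=\{y:\Gamma(z,y)>1/E(z,r)\}$ satisfy
\begin{equation}\label{balls}
B_d(z,r/a)\subset B(z,r)\subset B_d(z,ar).
\end{equation}
The heat kernel $p_t(z,y)$ of $L$ has integral one in $y$, and by \cite{JSC}, \cite{KS},
\begin{equation}\label{gauss}
p_t(z,y)\ge\frac{c}{|B_d(z,\sqrt t)|}\qquad\text{if }d(z,y)\le3\sqrt t .
\end{equation}

\subsection{Interior estimates}
The first inequality below is the Harnack inequality of \cite{KS}, see also \cite{BBLU}. The second is proved in \cite{DG}. Both apply in particular to harmonic functions.

\begin{thm}
If $v\ge0$ solves $Lv=0$ in $Q=B_d(z,r)\times(s-r^2,s+r^2)$, then
\begin{gather}
v(y,s)\le C\,v(y',s+r^2/2)\qquad\text{for }y,y'\in B_d(z,r/2),\label{harnack}\\
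|Xv(z,s)|\le\frac Cr\sup_Qv.\label{gradient}
\end{gather}
\end{thm}

\subsection{The conditions on the domain}
We write $\rho(z)=d(z,\pa\Om)$.

\begin{definition}\label{ball}
$\Om$ has the uniform outer $X$-ball property if to each $y\in\pa\Om$ and $0<r<R_0$ there corresponds an $X$-ball $B(x_1,r)$, disjoint from $\Om$, with $y\in\pa B(x_1,r)$.
\end{definition}

\begin{definition}\label{NTA}
$\Om$ is $NTA$ if the following hold for some $M\ge1$.
\begin{enumerate}
\item For $y\in\pa\Om$ and $0<r<R_0$, each of the sets $\Om$ and $\Rn\setminus\Om$ contains a point $z$, called a corkscrew at scale $r$, with $d(z,y)\le r$ and $\rho(z)>r/M$.
\item If $y,z\in\Om$ satisfy $\rho(y),\rho(z)>\ve$ and $d(y,z)<2^j\ve$, with $j\ge1$, then they are joined by a chain of at most $Mj$ metric balls $B_i\subset\Om$, each meeting the next. The radii $s_i$ satisfy $s_i/M<d(B_i,\pa\Om)<Ms_i$, and the diameters are at least $\ve/M$.
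\end{enumerate}
\end{definition}

\section{The Dirichlet problem}

From now on $\Om$ is an $ADP_X$ domain, and $x\in\Om$ and $T>0$ are fixed. The letters $c,C$ denote positive constants with the dependence described in Theorem \ref{main}. Any further dependence is shown by a subscript.

The exterior corkscrews make $\Om$ and the cylinders over it regular for the Dirichlet problem. We need the following standard properties of the Green functions, see \cite{Bo}, \cite{BBLU}, \cite{U}.

The kernel $G_t(z,y)$ is symmetric, $0\le G_t\le p_t$, and the operators $G_tf=\int_\Om G_t(\cdot,y)f(y)\,dy$ form a semigroup, with $G_t1\to1$ locally uniformly in $\Om$ as $t\to0$. If we set $G_t(z,y)=0$ for $t\le0$, then $(z,t)\mapsto G_t(z,y)$ solves $Lv=0$ in $(\Om\times\R)\setminus\{(y,0)\}$ and vanishes continuously on $\pa\Om\times\R$. The Green function is the heat kernel minus the solution with the same boundary values. Integrating this relation against $L\vf$ gives
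\begin{equation}\label{riesz}
\int_{S_T}\vf\,d\omega^{(x,T)}=\int_0^T\!\!\int_\Om G_{T-s}(x,y)\,L\vf(y,s)\,dy\,ds,\qquad\vf\in C_0^\infty(\Rn\times(0,T)).
\end{equation}

The Green function of $\cL$ with pole at $x$ is
\[
g(y)=\int_0^\infty G_t(x,y)\,dt .
\]
It is harmonic in $\Om\setminus\{x\}$ and vanishes continuously on $\pa\Om$, and we extend it by zero outside $\Om$. In $\Om$ it satisfies
\begin{equation}\label{gGamma}
\Gamma(x,\cdot)-\max_{\pa\Om}\Gamma(x,\cdot)\le g\le\Gamma(x,\cdot),
\end{equation}
and the semigroup property yields
\begin{equation}\label{split}
g(y)=\int_0^\tau G_s(x,y)\,ds+G_\tau g(y),\qquad\tau>0.
\end{equation}
In particular, $G_\tau g\le g$.

Finally, we recall the qualitative result on which the definition of the Poisson kernels rests.

\begin{thm}[\cite{KN}, \cite{De}]\label{smooth}
The functions $g(y)$ and $G_t(x,y)$, $t>0$, are smooth up to the boundary near every point $y\in\pa\Om\setminus\Sigma$. Moreover, $\sigma(\Sigma)=0$.
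\end{thm}

If $v$ is either of these functions, then $Xv=(\pa_\nu v)N^X$ and $\pa_\nu v\le0$ on $\pa\Om\setminus\Sigma$. At such points we therefore have
\begin{equation}\label{normal}
-\langle Xv,N^X\rangle=|Xv|\,W,\qquad|Xv(y)|=W(y)\lim_{\ve\to0^+}\frac{v(y-\ve\nu(y))}{\ve}.
\end{equation}
Thus $K(x,T;y,s)=|X_yG_{T-s}(x,y)|$. We likewise set $k=|Xg|$ on $\pa\Om\setminus\Sigma$, and $k=0$ on $\Sigma$.

\section{Boundary estimates for the Green functions}

Let
\[
\Om'=\{y\in\Om:\rho(y)<\rho(x)/2\},\qquad R_1=\min\{R_0,\rho(x)\}/10 .
\]
Fix a constant $\lambda$ which bounds $\Gamma(x,\cdot)$ on $\overline\Om\setminus B_d(x,\rho(x)/2)$. To remove the pole we let $\tilde g=\min\{g,\lambda\}$, so that $\tilde g=g$ in $\Om'$. For $x_0\in\pa\Om$ and $r>0$ we define
\[
\mu(x_0,r)=\sup_{B_d(x_0,r)}\tilde g .
\]

\begin{lemma}\label{linear}
If $x_0\in\pa\Om$, $0<r\le R_1$ and $z\in\Om\cap B_d(x_0,r)$, then
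\[
g(z)\le C\,\frac{\rho(z)}{r}\,\mu(x_0,3r).
\]
In particular, $g\le C\rho$ in $\Om'$.
\end{lemma}

\begin{proof}
Let $y\in\pa\Om$ be a point nearest to $z$, so that $z\in B_d(y,r)\subset B_d(x_0,3r)$. Take an outer $X$-ball $B(x_1,s)$ at $y$ with $s=r/(3a)$, and let
\[
b=1-E(x_1,s)\,\Gamma(x_1,\cdot).
\]
In $\Om$ this function is harmonic and satisfies $0\le b\le1$, and $b(y)=0$. By \eqref{balls} we have $s/a\le d(x_1,y)\le as$, and $\pa B_d(y,r)$ lies outside $B(x_1,2s)$. Hence $b\ge1/2$ on $\pa B_d(y,r)$. The maximum principle gives $g\le2\mu(x_0,3r)\,b$ in $\Om\cap B_d(y,r)$. By \eqref{gamma} we have $|Xb|\le C/r$ in $B_d(y,s/(2a))$. Since $b\le1$ elsewhere, it follows that $b(z)\le Cd(z,y)/r$, which proves the first claim. For the second, take $r=R_1$ if $\rho(z)<R_1$, and use $g\le\lambda$ otherwise.
\end{proof}

\begin{lemma}\label{growth}
There is a constant $N>0$ such that $\tilde g\ge c\rho^N$ in $\Om$, and
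\[
\mu(x_0,R)\le C(R/r)^N\mu(x_0,r)\qquad\text{for }x_0\in\pa\Om,\quad0<r\le R_1,\quad R\ge r.
\]
\end{lemma}

\begin{proof}
By \eqref{gGamma} and \eqref{gamma}, $\tilde g=\lambda$ in a ball $B_d(x,c_0)$. We claim that $\tilde g(y)\le C\tilde g(z)$ whenever $z\in\Om$ and $d(y,z)\le c\rho(z)$. This is trivial if $z\in B_d(x,c_0)$. Otherwise $g$ is harmonic in $B_d(z,\min\{c_0,\rho(z)\})$, and \eqref{harnack} applies. Each ball of a chain in Definition \ref{NTA} is crossed in a bounded number of such steps. Therefore, for some $N$,
\begin{equation}\label{chain}
\tilde g(y)\le C\left(1+\frac{d(y,z)}{\min\{\rho(y),\rho(z)\}}\right)^N\tilde g(z),\qquad y,z\in\Om.
\end{equation}
The choice $y=x$ gives $\tilde g\ge c\rho^N$.

Now write $\mu(R)=\mu(x_0,R)$, let $z\in\Om$ be a corkscrew for $x_0$ at scale $r/2$, and let $0<\ve<1$. For $r\le R\le R_1$ we estimate $\tilde g(y)$, $y\in\Om\cap B_d(x_0,R)$, by Lemma \ref{linear} if $\rho(y)<\ve R$, and by \eqref{chain} if $\rho(y)\ge\ve R$. We obtain
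\[
\mu(R)\le C\ve\,\mu(3R)+C_\ve(R/r)^N\mu(r).
\]
This also holds for $R>R_1$, because $\mu(R)\le\lambda$ and $\mu(r)\ge\tilde g(z)\ge cr^N$. The finite quantity $S=\sup_{R\ge r}(r/R)^N\mu(R)$ thus satisfies $S\le3^NC\ve S+C_\ve\mu(r)$. It suffices to choose $\ve$ with $3^NC\ve\le1/2$.
\end{proof}

We now turn to the heat equation.

\begin{lemma}\label{survival}
If $0<\tau\le R_1^2$, then $G_\tau1\le C\tau^{-N/2}g$ in $\Om$.
\end{lemma}

\begin{proof}
Let $0<s\le\tau$ and $z\in\Om$. If $\rho(z)\le\sqrt s$, an exterior corkscrew provides a ball of radius $\sqrt s/M$ in $B_d(z,3\sqrt s)\setminus\Om$. By \eqref{gauss} and volume doubling, $G_s1(z)\le\int_\Om p_s(z,y)\,dy\le q$ for a constant $q<1$. If $\rho(z)>\sqrt s$, then $G_s1(z)\le1\le Cs^{-N/2}g(z)$ by Lemma \ref{growth}. In both cases
\[
G_s1\le q+Cs^{-N/2}g .
\]
Take $s=\frac\tau j-\frac\tau{j+1}$ and apply $G_{\tau/(j+1)}$ to both sides. Since $G_tg\le g$, we find
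\[
G_{\tau/j}1\le q\,G_{\tau/(j+1)}1+C\tau^{-N/2}(j+1)^Ng,\qquad j=1,2,\dots
\]
Iterating, and using $G_t1\le1$, we conclude that $G_\tau1\le C\tau^{-N/2}g\sum_{j\ge1}q^{j-1}(j+1)^N$.
\end{proof}

\begin{thm}\label{compare}
For every $y\in\Om'$ one has
\[
G_t(x,y)\le Cg(y)\quad\text{if }t>0,\qquad\qquad g(y)\le C_\delta\,G_t(x,y)\quad\text{if }0<\delta\le t\le T.
\]
\end{thm}

\begin{proof}
We apply the interior Harnack inequality to $(z,t)\mapsto G_t(z,y)$, so that the constants do not depend on $y$. This function is a solution in $B_d(x,R_1)\times\R$. A bounded number of applications of \eqref{harnack} at the point $x$ gives
\begin{equation}\label{H1}
G_s(x,y)\le C\,G_t(x,y),\qquad0<s\le t\le s+T.
\end{equation}
Integration over $t\in(s,s+T)$ proves the first inequality.

Let $\tau=\min\{\delta/2,R_1^2\}$ and $0<\ve<\rho(x)/2$. By Definition \ref{NTA}, any $z\in\Om$ with $\rho(z)\ge\ve$ is joined to $x$ by a curve of length at most $C_\ve$ on which $\rho\ge c_\ve$. Divide the curve and the interval $[\tau,2\tau]$ into $j$ equal parts. If $j=j(\ve,\tau)$ is large, then \eqref{harnack} applies to each step with $r=\sqrt{2\tau/j}$. Together with \eqref{H1}, this gives
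\begin{equation}\label{H2}
G_\tau(z,y)\le C_{\ve,\delta}\,G_t(x,y),\qquad\rho(z)\ge\ve,\quad\delta\le t\le T.
\end{equation}
We insert \eqref{H1} and \eqref{H2} in \eqref{split}. We have $\int_\Om g\le C$ by \eqref{gGamma}, and $g\le C\ve$ on $\{\rho<\ve\}$ by Lemma \ref{linear}. Hence
\begin{align*}
g(y)&=\int_0^\tau G_s(x,y)\,ds+\int_{\Om\cap\{\rho\ge\ve\}}G_\tau(z,y)g(z)\,dz+\int_{\Om\cap\{\rho<\ve\}}G_\tau(z,y)g(z)\,dz\\
&\le C_{\ve,\delta}\,G_t(x,y)+C\ve\,G_\tau1(y).
\end{align*}
By Lemma \ref{survival}, the last term is at most $g(y)/2$ if $\ve=\ve(\delta)$ is small. This proves the second inequality.
\end{proof}

In view of \eqref{normal}, Theorem \ref{compare} passes to the Poisson kernels. For all $y\in\pa\Om$,
\begin{equation}\label{Kk}
\begin{aligned}
K(x,T;y,s)&\le Ck(y)&&\text{if }0<s<T,\\
k(y)&\le C_\delta\,K(x,T;y,s)&&\text{if }0<s\le T-\delta .
\end{aligned}
\end{equation}

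\section{Representation of the parabolic measure}

\begin{proposition}\label{rep}
The function $k$ is bounded, and $\cL g=k\,d\sigma_X$ in the sense of distributions in $\Rn\setminus\{x\}$. On $S_T$ one has $d\omega^{(x,T)}=K(x,T;y,s)\,d\sigma_X(y)\,ds$.
\end{proposition}

\begin{proof}
Let $v(y,t)$ be either $g(y)$ or $G_t(x,y)$, and let $\psi\in C_0^\infty((\Rn\setminus\{x\})\times(0,\infty))$. By Lemma \ref{linear} and Theorem \ref{compare}, we have $0\le v\le C\rho$ in $\Om'\times\R$. Then \eqref{gradient}, with $r=\rho(z)$, shows that $|Xv|\le C$ near $\pa\Om\times\R$.

For small $\ve>0$, let $\Om_\ve\subset\Om$ be the domain bounded by the surface $\{y-\ve\nu(y):y\in\pa\Om\}$, and let $N^X_\ve$ be the vector $N^X$ of this surface. Since $Lv=0$, the divergence theorem gives
\[
\int_0^\infty\!\!\int_{\Om_\ve}v\,L^*\psi\,dy\,dt=\int_0^\infty\!\!\int_{\pa\Om_\ve}\langle vX\psi-\psi Xv,N^X_\ve\rangle\,d\sigma\,dt .
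\]
The integrand on the right is bounded, and its value at $y-\ve\nu(y)$ converges as $\ve\to0$. If $y\notin\Sigma$ the limit is $\psi|Xv|W$, by Theorem \ref{smooth} and \eqref{normal}. If $y\in\Sigma$ the limit is zero, because $N^X_\ve\to0$. By dominated convergence,
\[
\int_0^\infty\!\!\int_{\Om}v\,L^*\psi\,dy\,dt=\int_0^\infty\!\!\int_{\pa\Om\setminus\Sigma}\psi\,|Xv|\,d\sigma_X\,dt .
\]
For $v=g$, and $\psi$ the product of a function of $y$ and a function of $t$, this says that $\cL g=k\,d\sigma_X$. For $v=G_t(x,y)$ we take $\psi(y,t)=\vf(y,T-t)$, with $\vf\in C_0^\infty((\Rn\setminus\{x\})\times(0,T))$, and compare with \eqref{riesz}.
\end{proof}

The next statement is Hopf's lemma, whose usual proof works at non-characteristic points.

\begin{lemma}\label{hopf}
One has $k>0$ on $\pa\Om\setminus\Sigma$.
\end{lemma}

\begin{proof}
Given $y\in\pa\Om\setminus\Sigma$, take a Euclidean ball $V=\{z:|z-\xi|<R\}$ with $y\in\pa V$ and $\overline V\setminus\{y\}\subset\Om'$. Let $f(z)=|z-\xi|^2$ and $w=e^{-\beta f}-e^{-\beta R^2}$. We have $\cL w=e^{-\beta f}(\beta^2|Xf|^2-\beta\cL f)$ and $|Xf(y)|=2RW(y)>0$. Thus, for large $\beta$, $\cL w>0$ in a neighborhood $U$ of $y$. Now $w=0$ on $\pa V$, and $g$ has a positive lower bound on $\overline V\cap\pa U$. The maximum principle gives $g\ge\eta w$ in $V\cap U$ for some $\eta>0$. Hence $\pa_\nu g(y)<0$, and $k(y)>0$.
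\end{proof}

\section{Reverse H\"older inequalities}

It remains to estimate the time-independent kernel $k$.

\begin{proposition}\label{elliptic}
For $x_0\in\pa\Om$ and $0<r<R_1$ one has
\[
0<\sup_{\Delta(x_0,r)}k\le\frac{Cr}{|B_d(x_0,r)|}\int_{\Delta(x_0,r)}k\,d\sigma_X .
\]
\end{proposition}

\begin{proof}
Let $y\in\Delta(x_0,r)\setminus\Sigma$. For $z\in\Om$ close to $y$, Lemma \ref{linear} and \eqref{gradient}, applied in $B_d(z,\rho(z))$, give $|Xg(z)|\le C\mu(x_0,3r)/r$. Letting $z\to y$ and using Lemma \ref{growth}, we obtain
\begin{equation}\label{upper}
\sup_{\Delta(x_0,r)}k\le\frac Cr\,\mu(x_0,r/2).
\end{equation}
Next, consider the function
\[
h=g+\int_{\Delta(x_0,r)}\Gamma(\cdot,y)\,k(y)\,d\sigma_X(y)\ \ge\ g\ \ge\ 0 .
\]
By Proposition \ref{rep}, $\cL h=0$ in the sense of distributions in the whole ball $B_d(x_0,r)$. Hence $h$ agrees there with a nonnegative harmonic function almost everywhere, and by continuity at every point off $\pa\Om$. Let $z\notin\Om$ be a corkscrew for $x_0$ at scale $r/4$. Then $g(z)=0$, and $r/(4M)\le d(z,y)\le2r$ for $y\in\Delta(x_0,r)$. From \eqref{harnack}, \eqref{gamma} and volume doubling we obtain
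\begin{equation}\label{dahlberg}
0<\mu(x_0,r/2)\le Ch(z)\le\frac{Cr^2}{|B_d(x_0,r)|}\int_{\Delta(x_0,r)}k\,d\sigma_X .
\end{equation}
The proposition follows from \eqref{upper} and \eqref{dahlberg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The formula in (i) is contained in Proposition \ref{rep}. By \eqref{Kk} and Lemma \ref{hopf}, the density $K$ is positive on $(\pa\Om\setminus\Sigma)\times(0,T)$. Since $\sigma_X(\Sigma)=0$, this proves (i).

For (ii), write $\Delta_r=\Delta\times I$, where $\Delta=\Delta(x_0,r)$ and $I\subset(0,T)$ is an interval containing $t_0$. Since $t_0\le T-\delta$, the interval $I'=I\cap(0,T-\delta/2]$ has length at least $|I|/2$. We apply in turn the first inequality in \eqref{Kk}, Proposition \ref{elliptic} with \eqref{ahlfors}, and the second inequality in \eqref{Kk} with $\delta/2$ in place of $\delta$. This gives
\[
\sup_{\Delta_r}K\le C\sup_\Delta k\le\frac{C}{\sigma_X(\Delta)}\int_\Delta k\,d\sigma_X
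\le\frac{C_\delta}{\sigma_X(\Delta)\,|I'|}\int_{I'}\!\int_\Delta K\,d\sigma_X\,ds
\le\frac{2C_\delta}{|\Delta_r|}\int_{\Delta_r}K\,d\sigma_X\,ds .
\]
This is the second inequality in \eqref{RH}, and the first is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainP}]
Part (i) follows from $P\,d\sigma=K\,d\sigma_X$ and $\sigma(\Sigma)=0$. By Proposition \ref{elliptic} and \eqref{balanced},
\[
\sup_\Delta\,(Wk)\le\frac{C}{\sigma(\Delta)}\int_\Delta Wk\,d\sigma .
\]
We multiply \eqref{Kk} by $W$ and conclude as before.
\end{proof}

\begin{proof}[Proof of Proposition \ref{false}]
Write $\omega=\omega^{(x,T)}$ and $F(\tau)=\omega(\pa\Om\times(T-\tau,T))$. By Theorem \ref{main}(i), $F(\tau)>0$. The function $u(z,t)=1-G_t1(z)$, extended by zero for $t\le0$, is a continuous, hence smooth, solution of $Lu=0$ in $\Om\times\R$. It is nonnegative and equals $1$ on $\pa\Om\times(0,\infty)$, so the maximum principle gives $F(\tau)\le u(x,\tau)$. Therefore $F(\tau)=O(\tau^j)$ as $\tau\to0$, for every $j$.

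Suppose that the ratio in the statement is bounded for all $x_0$ and all small $r$. Let $\tau=(\kappa+1)r^2$, so that the box $\Delta_r(x_0,T-\kappa r^2)$ has time interval $(T-\tau,T-\tau+2r^2)$. For $0<\eta<1$, H\"older's inequality gives
\[
\omega\big(\Delta(x_0,r)\times(T-\tau,T-\tau+2\eta r^2]\big)\le C'\eta^{1-1/p}\,\omega\big(\Delta_r(x_0,T-\kappa r^2)\big),
\]
with $C'$ independent of $x_0$, $r$ and $\eta$. We sum over the points $x_0$ of a maximal $r$-separated subset of $\pa\Om$. The sets $\Delta(x_0,r)$ cover $\pa\Om$, with bounded overlap by volume doubling. With $\theta=1-2\eta/(\kappa+1)$, we find
\[
F(\tau)-F(\theta\tau)\le C''\eta^{1-1/p}F(\tau).
\]
If $\eta$ is fixed small enough, then $F(\theta\tau)\ge F(\tau)/2$ for all small $\tau$. Hence $F(\theta^i\tau)\ge2^{-i}F(\tau)$ for every $i\ge1$. This contradicts $F(\tau)=O(\tau^j)$ as soon as $\theta^j<1/2$.
\end{proof}

\end{document}
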